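# Landau Damping and Spin Diffusion in 2D XY Ferromagnet with Dipolar Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the low-temperature limit of the long-wavelength response of the ordered 2D XY ferromagnet with dipolar forces. The only input is equal-time spin-wave theory; no mode-coupling approximation is made. Thermal spin waves at the dipolar wavelength Landau-damp the soft mode and turn it into a relaxational mode, $\omega=-iD(q_x^2+|q_y|^3/p_0)$. The coefficient $D\propto 1/T$ is found in closed form and does not depend on the cutoff. At lower frequencies we derive an upper bound on the response. It rules out the diffusion law with a coefficient $\propto T^{-1/4}$ given by the self-consistent one-loop theory.

---

A Goldstone mode normally couples to other excitations through its gradients, and so becomes sharper as its wavelength grows. Broken rotational symmetry is an exception [1]. A uniform rotation of the order parameter then shifts the energy of a quasiparticle of given momentum, and the coupling survives at zero wave vector. In a nematic Fermi fluid it overdamps the Goldstone mode, $\omega\propto-iq^3$ [2].

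A gas of quasiparticles can absorb a slow mode in two ways, both familiar from sound attenuation [3]. Collisions give a friction proportional to the relaxation time of the gas. Without collisions, the quasiparticles moving at the phase velocity of the mode give Landau damping. The relaxation time need not be the quasiparticle lifetime, since self-energy and vertex corrections cancel for small-angle scattering [4].

These questions arise in the 2D XY ferromagnet, where the dipolar force ties spin to space and stabilizes long-range order [5,6]. Let $J$, $\lambda$ and $g$ be the exchange, easy-plane and dipolar constants. Put $p_0=g/J$, $c=\sqrt{J\lambda}$, $t=T/4\pi J$ and $L=\ln(\sqrt{J\lambda}/g)$, and let $\epsilon(\mathbf q)$ be the bare spin-wave frequency. Kashuba, Abanov and Pokrovsky [7,8] solved the one-loop Dyson equation with logarithmic accuracy. They found a soft mode, $\omega=q\epsilon/(p_0\sqrt{tL})$, propagating down to $q\sim p_0t^{3/4}L^{-1/4}$. At smaller $q$ they found diffusion,

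$$\omega=-i\epsilon^2/b_0,\qquad b_0\sim cp_0\,t^{1/4}L^{5/4}.\tag{1}$$

Syromyatnikov [9] objected that on a square lattice fluctuations generate an in-plane anisotropy and a gap. This does not apply to the rotationally invariant model, for which Refs. [7,8] remain, to our knowledge, the most complete theory.

Here we reduce the dynamics of that model to equal-time averages by exact identities, so that all vertex corrections are included. We obtain two results. The first is the exact $t\to0$ self-energy at the scale $\epsilon\sim cp_0\sqrt t$, Eq. (16). It shows that the soft mode ends already at $q\sim p_0\sqrt{t/L}$ and is replaced by a new relaxational mode, Eq. (25). The second is the bound (22), which is incompatible with (1).

We measure lengths in $1/p_0$ and the time $\tau$ in $1/cp_0$. The magnetization points along $y$. We write the in-plane angle as $\kappa\phi$, with $\kappa^2=T/J=4\pi t$; the conjugate field $\pi$ is proportional to $S^z$. In units of $T$ the Hamiltonian is

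$$H=\frac12\int d^2x\,[\pi^2+(\nabla\phi)^2]+\frac1{2\kappa^2}\sum_{\mathbf p}\chi(p)\frac{|\mathbf p\cdot\mathbf S_{\mathbf p}|^2}{p},\tag{2}$$

where $\mathbf S=(-\sin\kappa\tilde\phi,\cos\kappa\tilde\phi)$ and $\tilde\phi=\chi\phi$. A function of momentum in front of a field acts as a Fourier multiplier. The form factor is $\chi=\theta(p/\Lambda)$, where $\theta$ is smooth and nonincreasing, equals 1 below 1, and vanishes above 2. The cutoff $\Lambda=e^L$ is large but fixed as $t\to0$, and the fields contain the modes $p\le4\Lambda$. This is the model of Refs. [7,8], with the dipolar energy left unexpanded and the cutoff made explicit.

Averages are Gibbs averages on a torus of area $V$, with a pinning term $m^2\phi^2/2$ added to $H$. The limits $V\to\infty$ and then $m\to0$ are taken first, along a subsequence if necessary, and the pinning drops out of every estimate below. We write

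$$\phi_{\mathbf p}=V^{-1/2}\!\int d^2x\,e^{-i\mathbf{px}}\phi,\qquad \int_p=\int\frac{d^2p}{(2\pi)^2},\qquad \|A\|_n=\langle|A|^n\rangle^{1/n}.$$

Orders of magnitude of observables refer to $\|A\|=\|A\|_2$. Constants $C$ do not depend on $t$, $\mathbf q$ or $V$.

The equations of motion are $\dot\phi=\pi$ and $\dot\pi=-F$, where $F=\delta H/\delta\phi=\epsilon^2\phi+\kappa R$. With $p_x=p\sin\psi$ and $a=\chi p_xp_y/p$,

$$\epsilon^2=p^2+\chi^3p\sin^2\psi,\qquad R=R_2+O(\kappa),\qquad R_2=\chi\big[\tilde\phi\,a\tilde\phi+\tfrac12a(\tilde\phi^2)\big].\tag{3}$$

Two derivatives of the spectrum will matter, $u=\partial_\psi\ln\epsilon$ and $v=\partial\epsilon/\partial p_y$. For $p<\Lambda$,

$$u=\frac{\sin\psi\cos\psi}{p+\sin^2\psi},\qquad v=\frac{(p-\frac12\sin^2\psi)\cos\psi}{\epsilon}.\tag{4}$$

Note that $\int d^2x\,R_2=\sum u\epsilon^2|\phi_{\mathbf p}|^2$ and that $W=\int_pu^2$ is finite.

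We take from the static theory of the ordered phase the following two properties, as $t\to0$.

**(A)** Each moment $\langle\phi(\mathbf x)^{2n}\rangle$ stays bounded.

**(B)** $\langle\phi(\mathbf x)^2\rangle\to\int_p\epsilon^{-2}$, and $\epsilon^2(\mathbf q)\langle|\phi_{\mathbf q}|^2\rangle\to1$ when $\epsilon(\mathbf q)$ is of order $\kappa$.

These are the leading terms of the equal-time spin-wave expansion [5]. Its parameter is $tp^{-1/2}$, and anomalous static scaling begins only at $p\sim t^2$ [6,8]. The same properties underlie Refs. [7,8]. We do not prove them here, and we assume nothing about the dynamics.

The Liouville operator $\mathcal L=d/d\tau$ is anti-Hermitian in the Gibbs scalar product. By the fluctuation-dissipation theorem and time reversal, the response of $\phi_{\mathbf q}$ at the frequency $\omega=iz$ is

$$G(z,\mathbf q)=\frac1z\langle\bar\pi_{\mathbf q}(z-\mathcal L)^{-1}\pi_{\mathbf q}\rangle=\langle\bar\pi_{\mathbf q}(z^2-\mathcal L^2)^{-1}\pi_{\mathbf q}\rangle\equiv\frac1{z^2+\epsilon^2+\Sigma}.\tag{5}$$

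The correlation function $\Phi(\tau)=\epsilon^2\langle\bar\phi_{\mathbf q}\phi_{\mathbf q}(\tau)\rangle$ has the Laplace transform $[\Phi(0)-\epsilon^2G]/z$.

We construct almost conserved quantities and estimate their time derivatives in the Gibbs norm. This idea comes from work on oscillator chains [10]. Since the dipolar force has long range, we avoid any appeal to the decay of correlations and write observables as divergences instead.

Let $X=(X^\phi,X^\pi)$ be a vector field on phase space, and let a prime denote differentiation with respect to the fields. Put

$$\mathcal DX=X\cdot H'-\operatorname{tr}X'.$$

Integration by parts gives $\langle A\,\mathcal DX\rangle=\langle X\cdot A'\rangle$. Applying it twice gives the standard identity [11]

$$\langle\overline{\mathcal DX}\,\mathcal DY\rangle=\langle\bar X\cdot H''Y\rangle+\langle\operatorname{tr}\bar X'Y'\rangle.\tag{6}$$

The Hamiltonian flow $U=(\pi,-F)=U_0+\kappa(0,-R)$ preserves the Gibbs measure. Therefore

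$$\frac d{d\tau}\mathcal DX=\mathcal D[U,X],\qquad [U,X]=X'U-U'X.\tag{7}$$

We call $X$ *local* if its components at $\mathbf x$ are finite sums of terms

$$\int K(\mathbf x-\mathbf x_1,\dots,\mathbf x-\mathbf x_n)\,\xi_1(\mathbf x_1)\cdots\xi_n(\mathbf x_n).$$

Each input $\xi_i$ is $\phi$, $\pi$, or a function of $\kappa\tilde\phi$ that is bounded together with its derivatives. The *size* of $X$ is the sum of the integrals of $|K|$, with $\delta$-functions allowed. The kernels of $a$ and of $\epsilon^2$, smoothly cut off outside the band, decay as $|\mathbf x|^{-3}$. Hence $U$ and the remainders of its Taylor expansion in $\kappa$ are local, and so are brackets of local fields. We put $X_{\mathbf q}=V^{-1/2}e^{-i\mathbf{qx}}X$. For example, $\pi_{\mathbf q}=\mathcal D(0,1)_{\mathbf q}$ and $F_{\mathbf q}=\mathcal D(1,0)_{\mathbf q}$.

Three facts follow from (6) and (7).

(i) Apply Hölder's inequality and (A) to the first term of (6), and bound the trace by the Hilbert–Schmidt norm. For any $\delta>0$,

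$$\|\mathcal DX_{\mathbf q}\|\le C\big(\|X(\mathbf x)\|_{2+\delta}+\big\|\,|X'(\mathbf x)|\,\big\|\big)\le C\,\mathrm{size}(X).\tag{8}$$

Here $|X'(\mathbf x)|$ is the length of the phase-space gradient of $X(\mathbf x)$. The gradients of $\phi(\mathbf x)$ and $\pi(\mathbf x)$ have bounded length because of the cutoff.

(ii) For fixed polynomial local fields, $\langle\overline{\mathcal DX_{\mathbf q}}\,\mathcal DY_{\mathbf q}\rangle$ tends to its harmonic value at $\mathbf q=0$ as $\kappa,q\to0$.

By (6) and dominated convergence, it suffices that moments of the fields at fixed points converge. The field $\pi$ is exactly Gaussian and independent of $\phi$. For $\phi^>=[1-\theta(p/k)]\phi$ we have $\phi^>=\epsilon^{-2}F^>+O(\kappa)$, and integration by parts gives Wick's recursion up to $O(\kappa)$. So far only (A) is used. The variance of $\phi-\phi^>$ is at most $\langle\phi^2\rangle-\langle(\phi^>)^2\rangle$. By (B) it vanishes as $\kappa\to0$ and then $k\to0$. The higher moments of $\phi-\phi^>$ vanish by interpolation with (A).

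(iii) Oscillating terms drop out of the response at frequencies of order $\kappa$. To state this, fix $Z$ with $\operatorname{Re}Z>0$ and define $\{A\}=\langle\bar\pi_{\mathbf q}(Z-\mathcal L/\kappa)^{-1}A\rangle$. Then

$$|\{A\}|\le\|A\|/\operatorname{Re}Z,\qquad \{\dot A\}=\kappa\big(Z\{A\}-\langle\bar\pi_{\mathbf q}A\rangle\big).\tag{9}$$

Let $\alpha_{\mathbf p}=(\epsilon\phi_{\mathbf p}+i\pi_{\mathbf p})/\sqrt2$, and let $\mathcal D_0$ be the divergence of the harmonic theory. Let $Y$ be a polynomial local field. Suppose that $\mathcal D_0Y$ consists of Wick monomials in $\alpha,\bar\alpha$ whose frequency $\Omega=\sum\pm\epsilon(\mathbf p_i)$ vanishes only on a set of measure zero. Then $\{\mathcal DY_{\mathbf q}\}\to0$ as $\kappa,q\to0$.

Indeed, choose $\Omega_0>\sup|\Omega|$ and define $Y_0=Y$, $Y_{n+1}=Y_n+\Omega_0^{-2}[U_0,[U_0,Y_n]]$. Then $Y-Y_n=[U_0,S_n]$ with $S_n$ local. At fixed $n$, Eqs. (7) and (8) give

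$$\mathcal DY_{\mathbf q}=\frac d{d\tau}\mathcal D(S_n)_{\mathbf q}+\mathcal D(Y_n)_{\mathbf q}+o(1).$$

The first term contributes $O(\kappa)$ by (9). By (ii), the squared norm of the second tends to the integral of the squared kernel of $\mathcal D_0Y$ with the weight $(1-\Omega^2/\Omega_0^2)^{2n}$. This vanishes as $n\to\infty$.

To use (iii) we must locate the three-wave resonances. Let $\mathbf p_3=\mathbf p_1+\mathbf p_2$ and $\epsilon_3=\epsilon_1+\epsilon_2$, with all momenta nonzero.

Suppose first that $\mathbf p_3$ is the longest, and use the Euclidean norm $n(\mathbf k)=[k^2+k_x^2\chi^3(p_3)/p_3]^{1/2}$. Since $\chi^3/p$ is nonincreasing,

$$\epsilon_3=n(\mathbf p_3)\le n(\mathbf p_1)+n(\mathbf p_2)\le\epsilon_1+\epsilon_2 .$$

Equality requires parallel momenta. Even then it fails if one of them has $p<\Lambda$ and $p_x\ne0$.

Suppose next that $p_3<p_1$. The function $d=\epsilon-p$ lies between 0 and $1/2$, so $p_2\le\epsilon_2<d_3-d_1\le1/2$. For $p\ge1$ differentiation gives $|\nabla d|\le\frac18+\frac12+O(1/\Lambda)<1$. The segment from $\mathbf p_1$ to $\mathbf p_3$ must therefore enter the unit disc, and all three momenta are shorter than $3/2$. There $\epsilon_3-\epsilon_1-\epsilon_2$ is real-analytic and not identically zero.

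Thus the resonances have measure zero, and none involves a wave from the region

$$\mathcal N=\{3/2<p<\Lambda,\ p_x\ne0\}.$$

We now calculate the self-energy in the limit

$$\kappa\to0,\qquad z=\kappa Z,\qquad q_y/\kappa\to Q,\qquad\epsilon(\mathbf q)/\kappa\to E>0.\tag{10}$$

Since $q_x^2\le q\epsilon^2$, this implies $q_x/\kappa\to0$. For a smooth $f$ with compact support in $0<p<3\Lambda$, define

$$X_f=\frac1{2\sqrt V}\sum_{\mathbf p}f(\mathbf p)\Big(\alpha_{\mathbf p+\mathbf q}\frac\partial{\partial\alpha_{\mathbf p}}+\bar\alpha_{\mathbf p}\frac\partial{\partial\bar\alpha_{\mathbf p+\mathbf q}}\Big),\qquad N_f=\mathcal DX_f .$$

The field $X_f$ has the form $X_{\mathbf q}$, with a kernel that is smooth in $\mathbf q$. In the harmonic theory $N_f=V^{-1/2}\sum f\bar\alpha_{\mathbf p}\alpha_{\mathbf p+\mathbf q}$ is the energy density of a packet of spin waves. Hence $\|N_f\|^2\to\int_p|f|^2$. Also $\langle\bar\pi_{\mathbf q}N_f\rangle=0$ for small $q$.

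Put $U_1=(0,-R_2)$. Equations (7) and (8) give

$$\dot N_f=-iN_{[\epsilon(\mathbf p+\mathbf q)-\epsilon(\mathbf p)]f}+\kappa\,\mathcal D[U_1,X_f]+O(\kappa^2).\tag{11}$$

The bracket is quadratic in the fields, and its kernel may be taken at $\mathbf q=0$ with an error $o(1)$. Its harmonic mean comes from $X_f$ acting on $\sum u\epsilon^2|\phi_{\mathbf p}|^2$ and equals $(0,\int_puf)$. The divergence of this mean is $\pi_{\mathbf q}\int_puf$. The harmonic divergence of the rest is a Wick polynomial of pure degree three, which drops out by (iii).

We now apply (9) to (11) and replace $f$ by $f/(Z+iQv)$. With $P=\{\pi_{\mathbf q}\}$ this yields

$$\{N_f\}=P\int_p\frac{uf}{Z+iQv}+o(1).\tag{12}$$

It remains to express the force through $N_f$. Let $f$ be real and even, and put $K_f=\mathcal D(f\phi,0)_{\mathbf q}$. In the harmonic theory $K_f-N_f$ has the frequencies $\pm2\epsilon$ at $\mathbf q=0$, so $\{K_f\}=\{N_f\}+o(1)$ by (iii). Mirror symmetry gives $\langle\phi\rangle=0$. From (6) and (ii) we then find

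$$\|K_f\|^2\to2\int_pf^2,\qquad\frac{\langle\bar F_{\mathbf q}K_f\rangle}\kappa\to2\int_puf,\qquad\frac{\|F_{\mathbf q}\|^2-\epsilon^2(\mathbf q)}{\kappa^2}\to2W.\tag{13}$$

The last limit is the mean second derivative of the quartic part of $H$ along a uniform shift of $\phi$. Shifting the angle by $\vartheta$ replaces $\psi$ by $\psi+\vartheta$ in the harmonic energy. This mean is therefore $\frac12\int_p\epsilon^{-2}\partial_\psi^2\epsilon^2=\int_p(\partial_\psi u+2u^2)=2W$.

Integration by parts also gives $\langle\bar\phi_{\mathbf q}F_{\mathbf q}\rangle=1$ and $\langle\bar\phi_{\mathbf q}K_f\rangle=0$. Together with (13) and (B) this yields

$$\kappa^{-2}\,\|F_{\mathbf q}-\epsilon^2(\mathbf q)\phi_{\mathbf q}-\kappa K_f\|^2\to2\int_p(u-f)^2.\tag{14}$$

By (9) the equations of motion read $Z\{\kappa\phi_{\mathbf q}\}=P$ and $ZP-1=-\{F_{\mathbf q}\}/\kappa$. We insert (12) and (14), take the limit (10), and then let $f\to u$ in mean square. The result is

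$$P\to\Big[Z+\frac{E^2}Z+\int_p\frac{u^2}{Z+iQv}\Big]^{-1}.\tag{15}$$

By (5), $\kappa^2G=P/Z$. Since $v$ is odd and $u^2$ is even, we arrive at our first result. *Under (A) and (B), in the limit (10),*

$$\frac{\Sigma(z,\mathbf q)}{4\pi t}\to\sigma\Big(\frac Z{|Q|}\Big),\qquad\sigma(s)=\int_pu^2\,\frac{s^2}{s^2+v^2},\tag{16}$$

*with $\sigma=W$ for $Q=0$.* The function $\Phi$ is positive definite, and the limiting spectral measure has total weight one. So $\Phi$ itself converges, uniformly on bounded intervals of $\kappa\tau$.

Next we turn to the lower frequencies at which (1) was derived. From here to Eq. (22) only (A) is needed. We take any $q\le\kappa$, and $\eta$ denotes an arbitrarily small positive number that may change from line to line. Our aim is to correct $N_f$ so that the oscillating part of (11) is removed explicitly.

Let $f$ be smooth, real and even, with compact support in $\mathcal N$. At $\mathbf q=0$ the field $X_f$ is $\frac12(f\phi,f\pi)$. Its bracket with $U_1$ is $(0,B)$, where the kernel of $B$ is that of $R_2$ multiplied by

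$$\tfrac12\,[f(\mathbf p_1)+f(\mathbf p_2)-f(\mathbf p_1+\mathbf p_2)].\tag{17}$$

Setting $\mathbf q=0$ in a kernel with an $|\mathbf x|^{-3}$ tail makes an error of size $O(q^{1-\eta})$. Thus

$$\dot N_f=\kappa\,\mathcal D(0,B)_{\mathbf q}+O(q+\kappa^{2-\eta}).$$

The field $B$ has two input momenta and one output momentum. We call a momentum soft if it is below a small fixed $k_1$, and hard otherwise, and split $B$ smoothly accordingly. One momentum lies in $\mathcal N$, so at most one is soft.

If the output is soft, both inputs are hard. In $\mathcal D(0,B)_{\mathbf q}=V^{-1/2}\int e^{-i\mathbf{qx}}\pi B$ we replace one of them by $\epsilon^{-2}(F-\kappa R)$. The term with $R$ is linear in $\pi$ and is $O(\kappa)$ by (8). The term with $F$ has the form $Y\cdot H'=\mathcal DY+\operatorname{tr}Y'$, where $Y$ has a hard output and a soft input $\pi$. The trace is the harmonic mean of $B$ times $\pi_{\mathbf q}$. Collecting all parts in one quadratic field $Y$, we have

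$$\dot N_f=\kappa\pi_{\mathbf q}\int_puf+\kappa\,\mathcal DY_{\mathbf q}+O(q+\kappa^{2-\eta}),\tag{18}$$

where $Y$ has a hard output and at most one soft input.

We solve $[U_0,S]=Y$ term by term. If all momenta are hard, the frequency $\Omega$ is smooth and bounded away from zero, and we divide by it. The other terms have the form $(c_1\phi_{\mathbf k}+c_2\pi_{\mathbf k})M$. Here $\mathbf k$ is soft, and $M$ is a hard amplitude of momentum $\mathbf p$ times the derivative with respect to one of momentum $\mathbf p+\mathbf k$. We have $[U_0,M]=i\nu M$ with $\nu=\pm\epsilon(\mathbf p+\mathbf k)\pm\epsilon(\mathbf p)$. Substitution verifies the solution

$$S=\Big[c_2\phi_{\mathbf k}+(c_1-i\nu c_2)\frac{i\nu\phi_{\mathbf k}-\pi_{\mathbf k}}{\epsilon^2(\mathbf k)-\nu^2}\Big]M.\tag{19}$$

For sum frequencies the denominator can be expanded in $\epsilon^2(\mathbf k)/\nu^2$, which has size $O(k_1)$. Then $S$ has bounded size.

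For difference frequencies $|\nu|\le|vk_y|+C|k_x|+Ck^2$. Now $|v|<1$ on $\mathcal N$ by (4), while $k\le\epsilon(\mathbf k)$ and $|k_x|\le\sqrt k\,\epsilon(\mathbf k)$. For small $k_1$ the ratio $|\nu|/\epsilon(\mathbf k)$ is therefore bounded by a constant less than one. Moreover $c_1$ contains the factor $f(\mathbf p)-f(\mathbf p+\mathbf k)$ from (17). Hence $\nu$ and $c_1-i\nu c_2$ have size $O(\rho)$ when restricted to $k\lesssim\rho$. For $k\lesssim\kappa$ we omit the second term of (19), which leaves an uncompensated part of $Y$ of size $O(\kappa)$.

We split the remaining momenta smoothly into dyadic shells $\rho/4\le k\le\rho$. Each shell is split into boxes $|k_x|\sim2^j\rho^{3/2}$, $j\ge0$, where the box $j=0$ includes $k_x=0$. In a box $\epsilon^2\sim4^j\rho^2$ and $|a|\lesssim2^j\rho^{3/2}$. The functions $\epsilon^2$, $a$ and $\nu$, divided by their scales, have bounded derivatives in $\mathbf p$ and in the rescaled coordinates of the box. Rescaling does not change the size of a kernel. Summing over $j$, we obtain for one shell

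$$\mathrm{size}\,\frac1{\epsilon^2-\nu^2}\le C\rho^{-2},\qquad\mathrm{size}\,\frac a{\epsilon^2}\le C\rho^{-1/2}.\tag{20}$$

Let a subscript $\rho$ denote the filter $\theta(p/\rho)$. Its kernel $h(\mathbf x)$ has $\int h^2\sim\rho^2$. Since $\pi$ is white noise, $\pi_\rho/\rho$ has bounded moments and a gradient of bounded length, so it counts as an ordinary input in (8). By (19) and (20), $S$ is then a sum of $O(\ln\kappa^{-1})$ fields of bounded size.

In the anharmonic part of $[U,S]$ the input $\pi_\rho/\rho$ is replaced by $-\kappa R_\rho/\rho$. The gradient $R'h$ of $R_\rho$ is $O(\rho)$ in every moment. To apply (8) we also need, for small enough $\delta$,

$$\|R_\rho\|_{2+\delta}\le C\rho^{1-\eta}\qquad(\rho\ge\kappa).\tag{21}$$

To prove this, note that $a$ has size $O(\rho)$ on $p\le2\rho$. By (3),

$$R_\rho=\int h\tilde\phi\;w(F-\kappa R)+O(\rho),\qquad w=[1-\theta(p/\rho)]\,\chi a/\epsilon^2 .$$

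The term with $F$ is the divergence of the field $(w(h\tilde\phi),0)$, whose trace vanishes because $w$ is odd in $p_x$. By (6) and (20) its squared norm is at most

$$C\rho^2\Big[\sup\epsilon^2w^2+\kappa\,\mathrm{size}(w)^2+\int_pw^2\Big]\le C\rho^2 .$$

Splitting $w$ into shells in the term with $R$, we get

$$\|R_\rho\|\le C\rho+C\kappa\sum_{\rho'\ge\rho}\rho'^{-1/2}\|R_{\rho'}\|_{2+\delta}.$$

All moments of $R$ are bounded, so $\|R_\rho\|\le C\rho^{1/2}$. Interpolation with the high moments gives $\|R_\rho\|_{2+\delta}\le C\rho^{1/2-\eta}$. Inserting this once more gives $\|R_\rho\|\le C\rho^{1-\eta}$, and a second interpolation gives (21).

It follows that $\frac d{d\tau}\mathcal DS_{\mathbf q}=\mathcal DY_{\mathbf q}+O(\kappa^{1-\eta})$. By (18), the observable $A=(N_f-\kappa\mathcal DS_{\mathbf q})/\int_puf$ obeys

$$\kappa\pi_{\mathbf q}=\dot A+\Delta,\qquad\|\Delta\|\le C(q+t^{1-\eta}),\qquad\|A\|^2\to\int_pf^2\Big/\Big(\int_puf\Big)^2 .$$

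The last limit involves only hard fields and does not need (B). A suitable $f$ brings it arbitrarily close to $1/W_{\mathcal N}$, where $W_{\mathcal N}=L/16\pi+O(1)$ is the part of $W$ coming from $\mathcal N$.

The last step is a finite-frequency form of Mazur's argument [12]. For real $z>0$ let $y=(z^2-\mathcal L^2)^{-1}\pi_{\mathbf q}$. Then $G=z^2\|y\|^2+\|\mathcal Ly\|^2$, and also $\kappa G\le\|\mathcal Ly\|\,\|A\|+\|y\|\,\|\Delta\|$. The Cauchy inequality gives $\kappa^2G\le\|A\|^2+\|\Delta\|^2/z^2$. This is our second result. *Under (A), for every $\eta>0$, all sufficiently small $t$, all $q\le\kappa$ and all $z>0$,*

$$4\pi t\,G(z,\mathbf q)\le\frac{1+\eta}{W_{\mathcal N}}+C\,\frac{(q+t^{1-\eta})^2}{z^2}.\tag{22}$$

Integrating $\kappa\dot\phi_{\mathbf q}=\dot A+\Delta$ over time gives likewise

$$\Phi(0)-\Phi(\tau)\le C\,\frac{\epsilon^2(\mathbf q)}t\,\big[1+\tau^2(q+t^{1-\eta})^2\big].\tag{23}$$

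We can now read off the spectrum. At fixed $s$ and large $L$, Eq. (16) gives

$$\sigma(s)=\frac L{4\pi}\,s^2\big(\sqrt{1+s^2}-s\big)^2+O(1).$$

The logarithmic term is the collisionless self-energy of Refs. [7,8], which is thus confirmed. But it vanishes as $s^2$, and at small $s$ the remainder dominates. Substituting $p=r\sin^2\psi$ in (4), we find

$$u^2d^2p=\sin^2\psi\cos^2\psi\,d\psi\,\frac{r\,dr}{(1+r)^2},\qquad v=\cos\psi\,\frac{r-1/2}{\sqrt{r^2+r}} .$$

The velocity vanishes on the line $\cos\psi=0$, where the coupling $u$ vanishes too. It also vanishes on the curve $p=\frac12\sin^2\psi$, where the coupling is finite. This curve is lost in the acoustic approximation $v=\cos\psi$.

Away from $r=1/2$ the ratio $u^2/v^2$ is integrable and contributes $O(s^2)$ to $\sigma$. Near $r=1/2$ we have $s/(s^2+v^2)\to\pi\delta(v)$. There $r/(1+r)^2=2/9$ and $|\partial_rv|=2|\cos\psi|/\sqrt3$. Hence

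$$\beta\equiv\lim_{s\to+0}\frac{\sigma(s)}s=\frac1{4\pi}\cdot\frac29\cdot\frac{\sqrt3}2\int_0^{2\pi}\sin^2\psi\,|\cos\psi|\,d\psi=\frac1{9\sqrt3\,\pi}.\tag{24}$$

Let $E\to0$ after the limit (10), with $0<|Q|\le E$ and $Z$ of order $|Q|E^2$. The term $Z^2$ in the denominator of $G$ is then negligible, and the Laplace transform of $\Phi$ becomes $1/(z+\gamma)$ with $\gamma=|q_y|\epsilon^2/(4\pi\beta t)$. The correlation decays as a single exponential, which carries the whole spectral weight. In the original units the new mode is

$$\omega=-iD\Big(q_x^2+\frac{|q_y|^3}{p_0}\Big),\qquad D=\frac{9\sqrt3}4\,\frac c{p_0t}.\tag{25}$$

It is diffusive across the magnetization and cubic along it. The mechanism is that of Ref. [2], with thermal spin waves in the role of the fermions.

The crossover to the soft mode is explicit at large $L$. For $s$ and $E^2$ of order $1/L$, the two contributions above give $\sigma=\beta s+Ls^2/4\pi+o(1/L)$. Then $\Phi$ is the correlation function of a damped oscillator with the frequencies

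$$\omega=cq\left[\pm\Big(\frac{q^2+p_0q_x^2/q}{p_0^2\,tL}-\mu^2\Big)^{1/2}-i\mu\right],\qquad\mu=\frac2{9\sqrt3\,L}.\tag{26}$$

Setting $\mu=0$ returns the soft mode of Refs. [7,8]. Along the magnetization this mode stops propagating at

$$q_*=\frac{2p_0}{9\sqrt3}\sqrt{\frac tL},$$

which exceeds the earlier boundary $p_0t^{3/4}L^{-1/4}$ by a factor proportional to $(tL)^{-1/4}$.

The law (1) rests on the self-energy $\Sigma=b_0z$, obtained for $z,q\ll t^{3/4}$ in our units. At $\mathbf q=(0,t)$ and $z=t^{7/8}$ this gives $G\sim t^{-9/8}$, whereas (22) allows at most $O(t^{-1})$. At $\mathbf q=(t^{9/8},0)$ it makes $\Phi$ decay in a time $t^{-7/8}$, whereas by (23) $\Phi$ changes in that time by only $O(t^{1/8})$. Thus (1) does not hold as $t\to0$.

The reason is visible in (17). The friction $b_0$ was computed from a spin-wave linewidth of order $t^{3/4}$, due to scattering with momentum transfer $k\sim\sqrt t$. Such scattering randomizes the phase of a wave. It changes the energy of a packet only through the small difference $f(\mathbf p)-f(\mathbf p+\mathbf k)$.

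Two limitations should be kept in mind. Equation (25) is established with $t\to0$ taken before $\epsilon^2/t\to0$, and we have not determined how far it extends at fixed $t$. The bound (22) does not exclude ordinary diffusion at frequencies of order $t$ and below. It also says nothing about the asymptotic exponents $47/27$ and $47/36$ of Ref. [8].

Finally, we comment on observation. Any gap due to in-plane anisotropy, including the fluctuation-induced one [9], must be small compared with $cq_*$, which favors hexagonal films [7]. The waves responsible for (24) have $p\le p_0/2$. We therefore expect $D$ to be insensitive to the short-distance physics omitted from (2). The powers $t^{1/2}$ and $t^{3/4}$ separate slowly, so the temperature dependence at fixed $\mathbf q$ is a better test than the position of the crossover. According to (26), the soft mode has a width $\mu cq$ that does not depend on temperature. On heating it becomes overdamped, and its relaxation rate then falls as $1/T$.
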